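\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\E{{\mathcal E}}
\def\W{{\mathcal W}}
\def\Lat{{\mathcal L}}
\def\Or{{\mathcal O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[A thermodynamic obstruction in Hermite's problem]{A thermodynamic obstruction in Hermite's problem for cubic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The period of a continued fraction gives the fundamental unit of any real quadratic lattice. We prove that no two-dimensional Markov algorithm with bounded distortion and a power tail does the same for cubic lattices. Among complex cubic lattices ordered by regulator, it succeeds for a proportion that tends to zero with a power saving. For the Jacobi--Perron algorithm we also prove that, for almost all of these lattices, Lagrange's bound on the complete quotients fails for every basis.
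\end{abstract}

\maketitle

\section{Introduction}

The continued fraction of a real quadratic irrational has three classical properties. It is eventually periodic. Its complete quotients are eventually roots of forms whose coefficients are bounded by the square root of the discriminant. Finally, one period produces the fundamental unit of the associated lattice. The last property identifies periodic orbits of the Gauss map with ideal classes, and gives the thermodynamic formalism of that map its arithmetic content \cite{may}.

Hermite \cite{he} asked for a similar theory for cubic irrationals. The best known candidate is the algorithm of Jacobi \cite{ja} and Perron \cite{pe}. Many periodic expansions have been found, and they have been used to construct units \cite{ar,be}. Every real cubic field has some basis with a periodic expansion \cite{dp}. On the other hand, computations going back to Elsner and Hasse \cite{eh} suggest that periodicity is exceptional. There is more recent progress for algorithms that also use the algebraic conjugates of the vector being expanded; see Karpenkov \cite{ka1,ka2} and Tagnon \cite{ta}. We are concerned with algorithms that, like the Gauss map, act on real vectors alone.

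From the dynamical point of view, the Jacobi--Perron map is a non-conformal map with a countable Markov partition. Iommi and Yayama \cite{iy} developed an almost-additive thermodynamic formalism for countable Markov shifts, applied it to products of matrices, and proposed this map as an object of further study. Their pressure is a growth rate of sums over periodic orbits. It is therefore natural to ask which arithmetic objects these orbits represent.

The purpose of this paper is to show that non-conformality is an obstruction to the classical theory. In Section \ref{sec:def} we define \emph{Markov algorithms} by three conditions whose one-dimensional versions hold for the Gauss map. There are at least $X^{3-o(1)}$ classes of lattices in complex cubic fields whose fundamental unit is at most $X$. Our main result, Theorem \ref{main}, states that the periods of \emph{any} Markov algorithm produce the fundamental unit for only $O(X^{3-\delta})$ of them, for some $\delta>0$. All bases of each lattice and all preperiods are allowed. Thus no algorithm in this class has the third property above. This is not due to a lack of periodic words, whose growth exponent is also $3$. The reason is that almost all of these words have three real eigenvalues.

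The Jacobi--Perron algorithm and its modified version are treated in Sections \ref{ex1} and \ref{ex2}. In Section \ref{sec:lag} we show that the second property fails as well for the Jacobi--Perron algorithm. For almost every complex cubic lattice, the complete quotients of every basis exceed Lagrange's bound by a power of the fundamental unit infinitely often. Here the period, if there is one, may be arbitrarily long.

We stress that we do not settle Jacobi's original question. Our results do not exhibit a cubic vector with a non-periodic expansion, since they leave open the possibility of periods that produce proper powers of the fundamental unit.

The proofs use the Gibbs measures of \cite{iy} (Section \ref{sec:gibbs}) and a gap between Lyapunov exponents (Section \ref{sec:lyap}). The exponents of Markov continued fraction algorithms were studied by Lagarias \cite{la} in connection with Diophantine approximation, and Broise-Alamichel and Guivarc'h \cite{bg} proved that those of the Jacobi--Perron map are distinct. We observe that a single periodic cubic vector forces the hypotheses of the simplicity criterion of Avila and Viana \cite{av}. Our deviation estimates adapt arguments of Furstenberg and Kifer \cite{fk} and Le Page \cite{lp}; for independent matrices such estimates, including those for eigenvalues, can be found in \cite{bq}. The estimate of the trace is a simple instance of the avalanche principle \cite{gs}. The ordering by regulator is that of Sarnak \cite{sa} and of Deitmar and Hoffmann \cite{dh}.

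\section{Definition of a Markov algorithm} \label{sec:def}

Let $(\Sigma,\sigma)$ be a topologically mixing one-sided Markov shift over a finite or countable alphabet $S$. It has the \emph{BIP property} if there is a finite subset of $S$ containing a predecessor and a successor of each symbol.

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. A \emph{cone} is a Borel subset of $\R^3\setminus\{0\}$ invariant under multiplication by positive numbers. Its measure $m$ is the area of its intersection with the unit sphere. The notation $f\ll g$ means that $f\leq Cg$ for a constant $C$, and $f\asymp g$ means that $f\ll g\ll f$. Constants may depend on the algorithm and on parameters that have been fixed.

\begin{defi} \label{alg}
A \emph{Markov algorithm} consists of a shift $(\Sigma,\sigma)$ as above with the BIP property, pairwise disjoint cones $X_i$ of positive measure, and matrices $A_i\in GL_3(\Z)$, $i\in S$, satisfying the conditions below. Here $Y_i$ is the union of the cones $X_j$ such that $ij$ is admissible, and $A_w=A_{i_0}\cdots A_{i_{n-1}}$ for a word $w=i_0\dots i_{n-1}$.
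\begin{enumerate}
\item[(A1)] \emph{Markov property.} The cone $A_i^{-1}X_i$ contains $Y_i$, differs from it by a null set, and is disjoint from $X_j$ if $ij$ is not admissible.
\item[(A2)] \emph{Bounded distortion.} There is $\kappa\in(0,1]$ such that $|A_wx|\geq\kappa\|A_w\|\,|x|$ for every admissible word $w$ ending with $i$ and every $x\in Y_i$.
\item[(A3)] \emph{Power tail.} There is $s<3$ such that $\sum_{i\in S}\|A_i\|^{-s}<\infty$.
\end{enumerate}
The associated map is $Tx=A_i^{-1}x$ for $x\in X_i$. The vectors $T^nx$ are the \emph{complete quotients} of $x$.
\end{defi}

By (A1), the sequence of cones visited by any orbit is admissible. For an admissible word $w=i_0\dots i_{n-1}$ let
\[X_w=\{x: T^jx\in X_{i_j}\text{ for }0\leq j<n\}.\]
The matrix of the empty word is the identity. Since $|\det A_w|=1$, we have $\|A_w\|\geq1$ and $\|A_w^{-1}\|\leq\|A_w\|^2$.

\begin{lema} \label{basic}
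For all admissible words $uv$ and $w$,
\begin{equation} \label{aa}
\kappa^2\|A_u\|\,\|A_v\|\leq\|A_{uv}\|\leq\|A_u\|\,\|A_v\|
\end{equation}
and
\begin{equation} \label{area}
m(X_w)\asymp\|A_w\|^{-3}.
\end{equation}
\end{lema}

\begin{proof}
Let $u$ end with $i$, let $v$ end with $j$, and take $x\in Y_j$. Then $A_vx\in Y_i$, so two applications of (A2) give \eqref{aa}.

If $w$ ends with $i$, then $X_w=A_wY_i$ up to a null set. The map $x\mapsto A_wx/|A_wx|$ of the unit sphere has Jacobian $|A_wx|^{-3}$, which is comparable to $\|A_w\|^{-3}$ on $Y_i$. The BIP property gives $\inf_i m(Y_i)>0$, and \eqref{area} follows.
\end{proof}

\begin{defi}
A vector $x$ is \emph{periodic} if $T^nx=\eps^{-1}x$ for some $n\geq1$ and $\eps>1$. For the least such $n$, we call $\eps$ the \emph{multiplier} of $x$, and the word $w$ of length $n$ with $x\in X_w$ its \emph{period}. A vector is \emph{eventually periodic}, with multiplier $\eps$, if one of its complete quotients is periodic with multiplier $\eps$.
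\end{defi}

If $x$ is periodic then $A_wx=\eps x$, so (A2) gives
\begin{equation} \label{mult}
\kappa\|A_w\|\leq\eps\leq\|A_w\|.
\end{equation}

We call the algorithm \emph{non-degenerate} if there is a word $w_*$ such that $w_*w_*$ is admissible and the characteristic polynomial of $A_{w_*}$ is irreducible over $\Q$. We assume this in Sections \ref{sec:gibbs} and \ref{sec:lyap}, and we denote by $a$ the first symbol of $w_*$.

\section{Gibbs measures} \label{sec:gibbs}

In this section we induce on the symbol $a$. Let $\E$ be the set of admissible words that do not contain $a$, including the empty word. Let
\[R=\{au: u\in\E,\ aua\text{ is admissible}\}.\]
Elements of $R^n$ will be identified with their concatenations, which are admissible words.

\begin{lema} \label{avoid}
There is $s\in(2,3)$ such that $\sum_{u\in\E}\|A_u\|^{-s}<\infty$ and $\sum_{r\in R}\|A_r\|^{-s}<\infty$. Moreover, uniformly in $n$,
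\begin{equation} \label{zero}
\sum_{w\in R^n}\|A_w\|^{-3}\asymp1 .
\end{equation}
\end{lema}

\begin{proof}
By mixing and the BIP property there is a finite set of words ending with $a$ such that every admissible word $u$ can be followed by one of them, say $v$. Lemma \ref{basic} gives $m(X_{uv})\gg m(X_u)$. Hence the measure of the set of vectors whose first $n$ symbols avoid $a$ tends to zero.

Let $Z_n(s)$ be the sum of $\|A_u\|^{-s}$ over the words $u\in\E$ of length $n$. By \eqref{area}, we can fix $n$ with $Z_n(3)<\kappa^6/2$. By (A3) and \eqref{aa}, all the sums $Z_j(s)$ are finite if $s$ is close to $3$. Dominated convergence then gives $s\in(2,3)$ for which, in addition, $Z_n(s)<\kappa^6/2$. By \eqref{aa},
\[Z_{j+n}(s)\leq\kappa^{-6}Z_j(s)Z_n(s)\leq Z_j(s)/2.\]
This proves the convergence of the sum over $\E$, and hence of the sum over $R$.

Finally, almost every vector of $X_a$ returns to $X_a$ infinitely often. So the cones $X_{wa}=A_wX_a$, $w\in R^n$, form a partition of $X_a$ up to a null set. Now \eqref{zero} follows from Lemma \ref{basic}.
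\end{proof}

We fix this value of $s$. Let $\Omega=R^{\N}$ be the full shift over $R$. We write $[w]$ for the cylinder of $w\in R^n$, and $\omega|n$ for the first $n$ letters of $\omega\in\Omega$.

We use the following case of \cite[Theorem 4.1]{iy}, which for finite alphabets is in \cite{ba}. Suppose that $f$ is a positive function on words with $f(uv)\asymp f(u)f(v)$ and $\sum_{r\in R}f(r)<\infty$. Then there are $P\in\R$ and a mixing invariant probability measure $\mu$ on $\Omega$ such that $\mu[w]\asymp e^{-nP}f(w)$ for $w\in R^n$. We take $f(w)=\|A_w\|^{-3}$. By \eqref{zero} the pressure $P$ is zero, so
\begin{equation} \label{gibbs}
\mu[w]\asymp\|A_w\|^{-3}.
\end{equation}
In particular there is $K\geq1$ such that, for every word $w$ and every Borel set $F\subset\Omega$,
\begin{equation} \label{qb}
K^{-1}\mu[w]\mu(F)\leq\mu(wF)\leq K\mu[w]\mu(F).
\end{equation}
Indeed, this holds for cylinders $F$ by \eqref{aa}, and it extends to Borel sets.

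\begin{lema} \label{moment}
Let $t_0=3-s$. There is $K_1>0$ such that for all $t\in[0,t_0]$ and $n\in\N$,
\[\sum_{w\in R^n}\mu[w]\,\|A_w\|^t\leq e^{K_1tn}.\]
\end{lema}

\begin{proof}
By convexity, $0\leq\|A_r\|^t-1\leq(t/t_0)\|A_r\|^{t_0}$. The series $\sum_r\mu[r]\|A_r\|^{t_0}$ converges by Lemma \ref{avoid}. Hence
\[\sum_{r\in R}\mu[wr]\,\|A_r\|^t\leq\mu[w]\Big(1+K\sum_{r\in R}\mu[r]\big(\|A_r\|^t-1\big)\Big)\leq(1+K_1t)\mu[w].\]
The result follows by induction on $n$.
\end{proof}

\begin{defi}
A set $\W\subset\bigcup_nR^n$ is \emph{negligible} if there is $c>0$ such that $\sum_{w\in\W\cap R^n}\mu[w]\ll e^{-cn}$.
\end{defi}

\begin{lema} \label{count}
If $\W$ is negligible, then $\sum_{w\in\W}\|A_w\|^{\delta-3}<\infty$ for all small $\delta>0$. In particular, $\W$ contains $O(X^{3-\delta})$ words with $\|A_w\|\leq X$.
\end{lema}

\begin{proof}
Let $2\delta\leq t_0$. By \eqref{gibbs}, the Cauchy--Schwarz inequality and Lemma \ref{moment},
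\[\sum_{w\in\W\cap R^n}\|A_w\|^{\delta-3}\ll\sum_{w\in\W\cap R^n}\mu[w]\,\|A_w\|^{\delta}\ll e^{-cn/2}e^{K_1\delta n}.\]
This is summable if $\delta<c/(2K_1)$.
\end{proof}

\section{Lyapunov exponents} \label{sec:lyap}

We now prove that a non-degenerate algorithm is far from conformal along all but a negligible set of words. The first step is algebraic. Let $\Gamma\subset SL_3(\Z)$ be the semigroup generated by the matrices $(\det A_r)A_r$, $r\in R$.

\begin{lema} \label{zariski}
The semigroup $\Gamma$ is Zariski dense in $SL_3$.
\end{lema}

\begin{proof}
The Zariski closure $G$ of $\Gamma$ is an algebraic group defined over $\Q$. It contains $M=(\det A_{w_*})A_{w_*}$. The eigenvalues $\theta_1,\theta_2,\theta_3$ of $M$ are conjugate cubic units, so they are not roots of unity, and some Galois automorphism permutes them cyclically.

The group of $k\in\Z^3$ with $\theta_1^{k_1}\theta_2^{k_2}\theta_3^{k_3}=1$ contains $(1,1,1)$, is invariant under cyclic permutation, and does not have rank three. Since the cyclic permutation acts irreducibly on $\Q^3/\Q(1,1,1)$, this group is $\Z(1,1,1)$. Therefore $G$ contains the maximal torus $D$ of $SL_3$ that contains $M$.

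It follows that the complex Lie algebra of $G$ is the sum of that of $D$ and of some root spaces. The set of pairs $(i,j)$ indexing these root spaces is Galois invariant. If it is not empty, it contains $(1,2),(2,3),(3,1)$ or the three opposite pairs. In either case the root spaces generate $\mathfrak{sl}_3$, and we are done.

Otherwise $D$ has finite index in $G$. The set $R$ has two distinct elements $r,r'$, for if not the powers of $M$ would be bounded, by \eqref{zero}. For some $j\geq1$ the matrices $A_r^j$ and $A_{r'}^j$ commute. Thus two distinct words $w,w'\in R^{2j}$ have the same matrix. This is impossible, because $A_wX_a$ and $A_{w'}X_a$ are disjoint.
\end{proof}

By Lemma \ref{moment} and the sub-additive ergodic theorem, the limits
\[\lambda=\lim_{n\to\infty}\frac1n\log\|A_{\omega|n}\|,\qquad \gamma=\lim_{n\to\infty}\frac1n\log\|A_{\omega|n}^{-1}\|\]
exist and are finite and constant $\mu$-almost everywhere.

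\begin{prop} \label{gap}
The cocycle $A_{\omega|n}^{-1}$ has three distinct Lyapunov exponents. In particular, $g:=2\gamma-\lambda>0$.
\end{prop}

\begin{proof}
The criterion of \cite[Theorem 7.1]{av} concerns a full shift with a measure satisfying \eqref{qb}, and a log-integrable cocycle in $SL_d(\R)$ depending on the first letter. It states that the exponents are distinct if the semigroup generated by the values of the cocycle is pinching and twisting. Pinching means that it has elements for which all ratios of consecutive singular values are arbitrarily large. Twisting means that it can move any subspace to a position transverse to finitely many given subspaces of complementary dimension.

Changing the signs of the matrices does not affect the exponents, so we may apply the criterion to $\Gamma^{-1}$. This semigroup is Zariski dense by Lemma \ref{zariski}. It is twisting because each transversality condition defines a non-empty Zariski open subset of $SL_3$, and it is pinching by the theorem of Gol'dsheid and Margulis \cite{gm}.

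The largest exponent is $\gamma$, the smallest is $-\lambda$, and the sum of the three is zero. So the middle one is $\lambda-\gamma<\gamma$.
\end{proof}

\begin{defi}
Let $\eta>0$. A word $w\in R^n$ is \emph{$\eta$-typical} if
\[\big|\log\|A_w\|-n\lambda\big|\leq\eta n\quad\text{and}\quad\big|\log\|A_w^{-1}\|-n\gamma\big|\leq\eta n .\]
\end{defi}

\begin{prop} \label{ld}
For every $\eta>0$, the words that are not $\eta$-typical form a negligible set.
\end{prop}

\begin{proof}
Let $(B_w,\chi)$ be either $(A_w^{-1},\gamma)$ or $(A_w^{\top},\lambda)$. In both cases $B_{uv}=B_vB_u$ and $\|B_w^{\pm1}\|\leq\|A_w\|^2$. The exponents are distinct by Proposition \ref{gap}, and by Lemma \ref{zariski} the matrices $B_w$ have no common invariant line or plane. For a unit vector $u$ put $\phi_n(\omega,u)=\log|B_{\omega|n}u|$.

\begin{claim} \label{unif}
The functions $\phi_n(\cdot,u)/n$ converge to $\chi$ in measure, uniformly in $u$.
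\end{claim}

\begin{proof}[Proof of the Claim]
Let $V(\omega)$ be the subspace of vectors $u$ with $\limsup_n\frac1n\log|B_{\omega|n}u|<\chi$. By Oseledets' theorem, for almost every $\omega$ it is a plane, and the direction most expanded by $B_{\omega|n}$ converges to $V(\omega)^\perp$. Note that $u\in V(w\omega)$ if and only if $B_wu\in V(\omega)$. Put $F_u=\{\omega:u\in V(\omega)\}$.

We first show that $\mu(F_u)=0$ for every $u\neq0$. If not, the martingale convergence theorem gives words $w_j$ with $\mu([w_j]\setminus F_u)/\mu[w_j]\to0$. By \eqref{qb}, the unit vectors $u_j=B_{w_j}u/|B_{w_j}u|$ satisfy $\mu(F_{u_j})\to1$. We may assume that $u_j\to u_\infty$. Almost every $\omega$ lies in infinitely many $F_{u_j}$, so $\mu(F_{u_\infty})=1$. Hence $\{v:\mu(F_v)=1\}$ is a non-zero proper subspace. By \eqref{qb} it is invariant under every $B_w$, a contradiction.

Now let $n_j\to\infty$, and let $u_j\to u$ be any convergent sequence of unit vectors. For almost every $\omega$ we have $u\notin V(\omega)$. The component of $u_j$ in the direction most expanded by $B_{\omega|n_j}$ is then bounded away from zero for large $j$, and so $\phi_{n_j}(\omega,u_j)/n_j\to\chi$. The claim follows by compactness of the sphere.
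\end{proof}

Choose $L>0$ with $Ke^{-L\eta/2}\leq1/4$, and fix a sign $\pm$. Since $|\phi_n|\leq2\log\|A_{\omega|n}\|$, Lemma \ref{moment} shows that the functions $\exp(\pm L(\phi_n/n-\chi))$ are bounded in $L^2(\mu)$, uniformly in $u$ and in $n\geq4L/t_0$. By Claim \ref{unif} their integrals tend to $1$ uniformly in $u$. Fix $p\geq4L/t_0$ such that for $n=p$ these integrals are at most $2$. Put $t=L/p$ and
\[I_n=\sup_{|u|=1}\int\exp\big(\pm t(\phi_n(\omega,u)-n\chi)-tn\eta/2\big)\,d\mu(\omega).\]
Each $I_n$ is finite by Lemma \ref{moment}, and $KI_p\leq1/2$. The cocycle identity and \eqref{qb} give $I_{n+p}\leq KI_nI_p\leq I_n/2$. By Markov's inequality, the measure of the set where $|\phi_n(\cdot,u)-n\chi|>n\eta/2$ decays exponentially. We conclude by applying this to the three standard basis vectors.
\end{proof}

The failure of conformality along a word is measured by
\[\Delta(w)=\frac{\|A_w^{-1}\|^2}{\|A_w\|}\geq1,\]
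which is the ratio of the two largest singular values of $A_w^{-1}$. By \eqref{zero}, the series $\sum_w\|A_w\|^{-3}$ diverges. The next result says that a weight favouring conformal words lowers the critical exponent.

\begin{prop} \label{drop}
There are $t\in(0,1)$ and $\delta>0$ such that
\[\sum_{w}\|A_w\|^{\delta-3}\Delta(w)^{-t}<\infty,\]
where the sum is over all admissible words of $\Sigma$.
\end{prop}

\begin{proof}
Let $t=(3-s)/4$ and $\eta=g/6$. We first sum over $\bigcup_nR^n$. If $\delta$ is small, the words that are not $\eta$-typical have a finite contribution, by Proposition \ref{ld} and Lemma \ref{count}. An $\eta$-typical word of $R^n$ has $\Delta(w)\geq e^{gn/2}$. By \eqref{zero}, these words contribute $O(e^{\delta(\lambda+\eta)n-tgn/2})$, which is summable for small $\delta$. We also require $\delta\leq t$.

The sum over $\E$ is finite by Lemma \ref{avoid}. Any other admissible word has the form $w=uvau'$ with $u,u'\in\E$ and $v\in R^n$, $n\geq0$. Put $b=\|A_u\|\,\|A_{u'}\|$. Then $\|A_w\|\asymp b\|A_v\|$ and $\|A_w^{-1}\|\gg b^{-1}\|A_v^{-1}\|$, so $\Delta(w)\gg b^{-3}\Delta(v)$. Therefore
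\[\|A_w\|^{\delta-3}\Delta(w)^{-t}\ll b^{\delta-3+3t}\,\|A_v\|^{\delta-3}\Delta(v)^{-t}\leq b^{-s}\,\|A_v\|^{\delta-3}\Delta(v)^{-t}.\]
The sum of the right hand side over $u$, $u'$ and $v$ is finite.
\end{proof}

\section{Periodic vectors and fundamental units} \label{sec:main}

By a \emph{complex cubic field} we mean a subfield of $\R$ of degree three whose other two embeddings $\alpha\mapsto\alpha'$ and $\alpha\mapsto\overline{\alpha'}$ are not real. A \emph{complex cubic lattice} is an additive subgroup $\Lambda\cong\Z^3$ of such a field. The \emph{class} of $\Lambda$ consists of the lattices $\alpha\Lambda$, with $\alpha\neq0$ in the field. The units of the order $\{\alpha:\alpha\Lambda\subset\Lambda\}$ are $\pm\eps(\Lambda)^k$, $k\in\Z$, where $\eps(\Lambda)>1$ is the \emph{fundamental unit} of $\Lambda$. Let $\Lat(X)$ be the set of classes, in all complex cubic fields, with $\eps(\Lambda)\leq X$.

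We regard an ordered basis of $\Lambda$ as a vector $x\in\R^3$. Its complete quotients are again bases of $\Lambda$. If $x$ is periodic, with period $w$ and multiplier $\eps$, then $A_wx=\eps x$ shows that $\eps\Lambda=\Lambda$. So $\eps$ is a positive power of $\eps(\Lambda)$, and the eigenvalues of $A_w$ are $\eps,\eps',\overline{\eps'}$.

\begin{defi}
An algorithm \emph{finds the fundamental unit} of a class if some basis of some lattice $\Lambda$ in the class is eventually periodic with multiplier $\eps(\Lambda)$.
\end{defi}

In the analogous sense, the Gauss map finds the fundamental unit of every real quadratic class. The main result of this paper is the following.

\begin{teo} \label{main}
For every Markov algorithm there is $\delta>0$ with the following properties.
\begin{enumerate}
\item The number of classes of complex cubic lattices that have an eventually periodic basis with multiplier at most $X$ is $O(X^{3-\delta})$.
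\item The proportion of classes in $\Lat(X)$ whose fundamental unit is found by the algorithm is $O(X^{-\delta/2})$.
\end{enumerate}
\end{teo}

We need two lemmas. The first one transfers Proposition \ref{ld} from singular values to eigenvalues.

\begin{lema} \label{trace}
If the algorithm is non-degenerate, then the set of $w\in\bigcup_nR^n$ such that
\begin{equation} \label{small}
|\tr A_w^{-1}|\leq3\|A_w\|^{1/2}
\end{equation}
is negligible.
\end{lema}

\begin{proof}
Let $\eta=g/20$. Given $w\in R^n$, put $N=n/3$ and write $w=w_1w_2w_3$, where the lengths of the $w_i$ depend only on $n$ and differ from $N$ by less than one. Outside a negligible set, the six words
\[w_1,\quad w_2,\quad w_3,\quad w_1w_2,\quad w_2w_3,\quad w_3w_1\]
are $\eta$-typical. This follows from Proposition \ref{ld} and the invariance of $\mu$; for the last word we use that $\mu[w_1w_2w_3]\leq K^3\mu[w_3w_1]\mu[w_2]$. We show that, for large $n$, such a word $w$ does not satisfy \eqref{small}.

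Let $M_i=A_{w_i}^{-1}/\|A_{w_i}^{-1}\|$, with indices modulo $3$. Its two largest singular values are $1$ and $\Delta(w_i)^{-1}\ll e^{-(g-3\eta)N}$. Hence there are unit vectors $u_i,v_i$ such that
\[M_i=u_iv_i^{\top}+O(e^{-17\eta N}).\]
Since $w_i$, $w_{i+1}$ and $w_iw_{i+1}$ are $\eta$-typical, $\|M_{i+1}M_i\|\gg e^{-4\eta N}$. For large $n$ this gives $|v_{i+1}\cdot u_i|\gg e^{-4\eta N}$. Moreover,
\[\tr(M_3M_2M_1)=(v_3\cdot u_2)(v_2\cdot u_1)(v_1\cdot u_3)+O(e^{-17\eta N}),\]
so $|\tr(M_3M_2M_1)|\gg e^{-12\eta N}$. Therefore
\[|\tr A_w^{-1}|\gg e^{(3\gamma-15\eta)N},\qquad\text{while}\qquad\|A_w\|^{1/2}\ll e^{3(\lambda+\eta)N/2}.\]
The difference of the two exponents is $(3g-33\eta)N/2$, which tends to infinity.
\end{proof}

The second lemma is a weak form of the class number asymptotics of Deitmar and Hoffmann \cite{dh}. We include a proof.

\begin{lema} \label{lower}
For every $\eta>0$ and all large $X$ we have $\#\Lat(X)\geq X^{3-\eta}$.
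\end{lema}

\begin{proof}
Consider the polynomials $f(z)=z^3-bz^2+cz-1$ with $b,c\in\Z$, $X/4\leq b\leq X/2$ and $|c|\leq\sqrt b$. Their number is $\asymp X^{3/2}$. For large $X$ we have $f(\pm1)\neq0$, so $f$ is irreducible. Its discriminant is
\[b^2c^2-4b^3-4c^3+18bc-27\leq-2b^3.\]
Since $f(b-1)<0<f(b+1)$, its real root $\theta$ lies in $(1,X)$. Thus $\Or=\Z[\theta]$ is an order in a complex cubic field $F$, with $|\operatorname{disc}\Or|\gg X^3$ and regulator $R_\Or\leq\log X$.

Let $j$ be the index of $\Or$ in the maximal order $\Or_F$, and let $\mathfrak f$ be its conductor. The number $h_\Or$ of classes of invertible ideals satisfies \cite[Theorem I.12.12]{ne}
\[h_\Or R_\Or=h_FR_F\,\frac{\#(\Or_F/\mathfrak f)^\times}{\#(\Or/\mathfrak f)^\times}\geq h_FR_F\,j\prod_{p\mid j}\Big(1-\frac1p\Big)^3 .\]
For every $\eta'>0$, the Brauer--Siegel theorem gives $h_FR_F\gg|\operatorname{disc}F|^{1/2-\eta'}$. Since $\operatorname{disc}\Or=j^2\operatorname{disc}F$, we obtain $h_\Or\geq X^{3/2-o(1)}$, uniformly in $f$.

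Each of these ideal classes is an element of $\Lat(X)$ whose order is exactly $\Or$. There are only finitely many complex cubic units in $(1,2]$, so fundamental units are bounded away from $1$. Hence a given order contains $O(\log X)$ units in $(1,X)$, and arises from $O(\log X)$ polynomials. It follows that $\#\Lat(X)\geq X^{3-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A lattice with an eventually periodic basis has a periodic basis $x$ with the same multiplier $\eps\leq X$. Let $w$ be its period. The characteristic polynomial of $A_w$ is the minimal polynomial of $\eps$. So there is nothing to prove unless the algorithm is non-degenerate.

The word $w$ determines the class, because $x$ spans the only real eigenspace of $A_w$. By \eqref{mult} we have $\|A_w\|\leq X/\kappa$. By Lemma \ref{avoid} there are $O(X^s)$ such words that do not contain $a$. If $w$ contains $a$, we replace $x$ by a complete quotient lying in $X_a$, so that $w\in R^n$ for some $n$. Since $|\eps'|=\eps^{-1/2}$,
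\[|\tr A_w^{-1}|\leq\eps^{-1}+2\eps^{1/2}\leq3\|A_w\|^{1/2}.\]
Lemmas \ref{trace} and \ref{count} show that there are $O(X^{3-\delta})$ such words, for some $\delta\in(0,3-s]$. This proves (1). Statement (2) follows from (1) and Lemma \ref{lower}.
\end{proof}

\section{Example 1: The Jacobi--Perron algorithm} \label{ex1}

Let $Y=\{(x_0,x_1,x_2):0<x_1<x_0,\ 0<x_2<x_0\}$. The Jacobi--Perron map is
\[Tx=(x_1,\ x_2-px_1,\ x_0-qx_1),\qquad p=\Big\lfloor\frac{x_2}{x_1}\Big\rfloor,\quad q=\Big\lfloor\frac{x_0}{x_1}\Big\rfloor .\]
In the coordinates $(\alpha,\beta)=(x_1/x_0,x_2/x_0)$ it is $(\alpha,\beta)\mapsto(\{\beta/\alpha\},\{1/\alpha\})$. The alphabet consists of the pairs of integers $(p,q)$ with $0\leq p\leq q$ and $q\geq1$. We take
\[X_{(p,q)}=\Big\{x\in Y: p<\frac{x_2}{x_1}<p+1,\ q<\frac{x_0}{x_1}<q+1\Big\},\qquad
A_{(p,q)}=\begin{pmatrix}q&0&1\\1&0&0\\p&1&0\end{pmatrix}.\]
All the iterates of a vector of $Y$ with rationally independent coordinates are defined.

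\begin{prop}
The Jacobi--Perron algorithm is a non-degenerate Markov algorithm. In particular, Theorem \ref{main} applies to it.
\end{prop}

\begin{proof}
The image of $X_{(p,q)}$ is $Y$ if $p<q$, and $Y\cap\{x_1<x_2\}$ if $p=q$. So (A1) holds, and the only forbidden transitions are those from $(q,q)$ to $(0,q')$. The symbol $(1,2)$ may precede and follow every symbol, so the shift is mixing and has the BIP property.

Multiplication on the right by $A_{(p,q)}$ replaces the columns $(c_0,c_1,c_2)$ of a matrix by $(qc_0+c_1+pc_2,\,c_2,\,c_0)$. By induction, $A_w$ is non-negative and its first column has the largest sum. Since $x_0$ is the largest coordinate of any $x\in Y$, we obtain (A2). Condition (A3) holds for every $s>2$, because $\|A_{(p,q)}\|\geq q$. Finally, the characteristic polynomial of $A_{(0,1)}$ is $z^3-z^2-1$, which is irreducible.
\end{proof}

\section{Example 2: The modified Jacobi--Perron algorithm} \label{ex2}

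The modified algorithm of Podsypanin \cite{po}, which is the multiplicative form of Brun's algorithm, divides by the larger of $x_1$ and $x_2$. On the same cone $Y$,
\[Tx=\begin{cases}(x_1,\ x_2,\ x_0-\lfloor x_0/x_1\rfloor x_1)&\text{if }x_1>x_2,\\ (x_2,\ x_0-\lfloor x_0/x_2\rfloor x_2,\ x_1)&\text{if }x_2>x_1.\end{cases}\]
Every branch is onto $Y$, so the shift is a full shift. The matrices are $A_{(0,q)}$, $q\geq1$, and their conjugates by the exchange of the last two coordinates. As before, the first column of any product has the largest sum, which gives (A2). Condition (A3) holds for every $s>1$. Hence Theorem \ref{main} applies to this algorithm too.

\section{Failure of Lagrange's bound} \label{sec:lag}

Theorem \ref{main} says nothing about periods whose multiplier is a large power of the fundamental unit. In this section $T$ is the Jacobi--Perron map, and we prove a result that holds for every expansion.

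Let $x$ be a basis of a complex cubic lattice $\Lambda$, and let $x'\in\mathbb C^3$ be the conjugate vector. Define
\[H(x)=\frac{|x|\,|x'|^2}{|\det(x,x',\overline{x'})|}\geq1 .\]
The denominator is $|\operatorname{disc}\Lambda|^{1/2}$ and does not depend on the basis. Up to absolute constants, the numerator is the largest absolute value of a coefficient of the norm form $z\mapsto(x\cdot z)(x'\cdot z)(\overline{x'}\cdot z)$. Multiplying $x$ by an element of the field does not change $H(x)$. Lagrange's proof of periodicity rests on the fact that, for quadratic irrationals, the corresponding quantity is eventually bounded by an absolute constant.

\begin{teo} \label{height}
There are $c,\delta'>0$ such that the following holds for all but $O(X^{3-\delta'})$ classes in $\Lat(X)$. Every basis $x\in Y$ of a lattice $\Lambda$ in the class satisfies
\[\max\big\{H(T^jx):0\leq j\leq3\lceil\log_2X\rceil\big\}>X^c .\]
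In particular, $\limsup_{n\to\infty}H(T^nx)\geq\eps(\Lambda)^c$.
\end{teo}

By Lemma \ref{lower}, the proportion of exceptional classes is $O(X^{-\delta'/2})$.

\begin{proof}
Let $t$ and $\delta$ be as in Proposition \ref{drop}. Put $c=\delta/78$, $h=X^c$ and $J=3\lceil\log_2X\rceil$. Suppose that $\eps=\eps(\Lambda)\leq X$ and that $\Lambda$ has a basis $x\in Y$ whose complete quotients $y_j=T^jx$ satisfy $H(y_j)\leq h$ for $0\leq j\leq J$. We will recover the class of $\Lambda$ from a nearly conformal word and a small integer matrix.

Let $P_j$ be the matrix whose columns are the unit vectors $y_j/|y_j|$, $y_j'/|y_j'|$ and $\overline{y_j'}/|y_j'|$. Then $\|P_j\|\leq\sqrt3$ and $|\det P_j|=1/H(y_j)$, so $\|P_j^{-1}\|\leq3h$. For $0\leq i<j\leq J$, let $w$ be the word read between times $i$ and $j$. We have $A_wy_j=y_i$ and $A_wy_j'=y_i'$. Therefore
\begin{equation} \label{frame}
A_w=P_i\operatorname{diag}(\tau,\zeta,\zeta)P_j^{-1},\qquad \tau=\frac{|y_i|}{|y_j|},\quad\zeta=\frac{|y_i'|}{|y_j'|}.
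\end{equation}
Here $\tau\asymp\|A_w\|$ by (A2), and $\tau\zeta^2=H(y_i)/H(y_j)\geq1/h$. It follows that $\|A_w^{-1}\|\ll h^{3/2}\|A_w\|^{1/2}$, that is,
\begin{equation} \label{round}
\Delta(w)\ll h^3 .
\end{equation}
For a single symbol we have $\|A_{(p,q)}\|\ll q\leq\|A_{(p,q)}^{-1}\|$. So \eqref{round} shows that $q\ll h^3$ for each of the first $J$ symbols.

Let $r_j$ be the first coordinate of $y_j$, so that $r_j\asymp|y_j|$. The sequence $(r_j)$ is decreasing, and the formula for $T$ gives $r_j\geq r_{j+1}+r_{j+3}\geq2r_{j+3}$. Hence $r_0/r_J\geq X\geq\eps$. Let $n\leq J$ be the first time at which $r_0/r_n\geq\eps$, and apply \eqref{frame} with $i=0$ and $j=n$. The bound on the symbols gives $r_{n-1}/r_n\ll h^3$, and so
\begin{equation} \label{size}
\eps\ll\tau\ll h^3\eps .
\end{equation}

Let $U\in GL_3(\Z)$ be the matrix with $Ux=\eps x$. It determines the class of $\Lambda$, and $U=P_0\operatorname{diag}(\eps,\eps',\overline{\eps'})P_0^{-1}$. Thus the integer matrix $Q=A_w^{-1}U$ is
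\[Q=P_n\operatorname{diag}\Big(\frac{\eps}{\tau},\frac{\eps'}{\zeta},\frac{\overline{\eps'}}{\zeta}\Big)P_0^{-1}.\]
By \eqref{size} we have $\eps/\tau\ll1$ and $|\eps'|/\zeta\leq(h\tau/\eps)^{1/2}\ll h^2$. Hence $\|Q\|\ll h^3$, and there are $O(h^{27})$ possibilities for $Q$.

The word $w$ satisfies \eqref{round} and $\|A_w\|\ll h^3X$. By Proposition \ref{drop}, the number of such words is
\[\ll(h^3X)^{3-\delta}h^{3t}\leq h^{12}X^{3-\delta}.\]
Since $U=A_wQ$, the number of exceptional classes is $O(h^{39}X^{3-\delta})=O(X^{3-\delta/2})$. The last assertion of the theorem follows because every complete quotient of $x$ is again a basis of $\Lambda$ lying in $Y$.
\end{proof}

\begin{rem}
For almost every class in $\Lat(X)$, Theorems \ref{main} and \ref{height} leave two possibilities for the Jacobi--Perron expansion of each basis. Either it is not eventually periodic, or its period produces a proper power of the fundamental unit and contains a complete quotient with $H>X^c$. We expect the first alternative to be the typical one, but we have not proved this.
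\end{rem}

\end{document}
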